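\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bM}{\mathbb M}
\newcommand{\bK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal regularity of thermodynamical quantities]{Optimal regularity of thermodynamical quantities in non-uniformly expanding dynamics}
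\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the pressure and the equilibrium states of a non-uniformly expanding local diffeomorphism depend on the map. We attach a critical exponent $\kappa$ to the map and the potential, and prove that on the space of $C^r$ maps and potentials the pressure is $C^s$ whenever $s\le r$ and $s<\kappa$. Thus no derivative is lost, even for $r=1$, and the potential need not be small. Both bounds on $s$ are optimal. On the circle the second bound disappears: the maximal entropy measure and the pressure of hyperbolic potentials are $C^r$ across every bifurcation of $C^r$ covering maps. In dimension two this fails robustly: there are open sets of $C^\infty$ maps and small potentials on which the pressure is nowhere $C^\infty$.
\end{abstract}

\subjclass[2020]{37D35, 37C30, 37D25, 37E10}
\keywords{Non-uniform expansion, topological pressure, equilibrium states, linear response}
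\maketitle

\section{Introduction}

Since the work of Sinai, Ruelle and Bowen, the statistics of a hyperbolic system have been described through its pressure and its equilibrium states. The linear response problem asks how regularly these objects vary with the system. Under uniform hyperbolicity, structural stability turns a perturbation of the dynamics into a perturbation of the potential. In this way Katok, Knieper, Pollicott and Weiss \cite{KKPW89} proved that the entropy of Anosov flows is differentiable, and Contreras \cite{Co92} showed that the pressure is as smooth as the flow. Without uniform hyperbolicity, nearby maps need not be conjugate. Moreover, the transfer operator is not continuous in operator norm as a function of the map.

Bomfim, Castro and Varandas \cite{BCV16} considered the local diffeomorphisms of \cite{VV10,CV13}, which expand outside a small region and contract very little inside it. For $C^2$ maps and $C^2$ potentials close to a constant, they proved that the pressure and the maximal entropy measure are $C^1$ functions of the map \cite[Theorem C]{BCV16}. Using the perturbation theory of Gou\"ezel and Liverani \cite{GL06}, Bomfim and Castro \cite{BC19} obtained $C^{r-1}$ dependence for $C^r$ expanding maps and potentials, $r\ge2$; see also Sedro \cite{Se18}. The strongest non-uniform result we know is due to Bocker, Bortolotti, Castro and Santana \cite[Theorem B]{BBCS24}. It gives $C^{r-1}$ dependence for $C^{r+\alpha}$ maps with weak contraction and $C^r$ potentials close to a constant. Spectral gaps for further potentials appear in \cite{ARS19,BC25}.

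These results leave open whether the loss of one derivative is real, whether the smallness assumptions are needed, and whether $C^\infty$ data give a $C^\infty$ pressure. We answer the three questions. The pressure loses no derivative, and the smallness assumptions can be replaced by one pressure gap (Theorem~\ref{thm:A}). On the circle no assumption on the contraction is needed (Theorem~\ref{thm:B}). The exponents we obtain are optimal (Theorem~\ref{thm:C}). Finally, $C^\infty$ dependence fails on open sets, even inside the class of \cite{BCV16} (Theorem~\ref{thm:D}).

Our strategy is to treat the parameter as an extra space variable, as in the $C^r$ section theorem of Hirsch, Pugh and Shub. The iterates of the transfer operator then grow subexponentially in a high norm and converge exponentially in the uniform norm. Interpolation gives every exponent below the endpoint. The endpoint is reached by an induction which uses that the transfer operator contracts differentials. For the negative result, we show that smoothness in the map propagates from one potential to all the others by analytic continuation. We then continue to a degenerate weight, where a heteroclinic orbit produces an explicit singularity.

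Several ingredients have precedents. The growth rates $\rho_s$ below are those of Gundlach and Latushkin \cite{GL03}. The skew product in Theorem~\ref{thm:C} uses the mechanism of Derrida and Hilhorst \cite{DH83}; related moment conditions for affine iterated function systems are studied by Fu \cite{Fu26}. For random matrix products, heteroclinic connections are known to limit the regularity of the Lyapunov exponent, by Halperin's example \cite{ST85} and by Bezerra and Duarte \cite{BD22}. The use of potential theory in a parameter is inspired by P\'erez-Marco \cite{PM01}.

Section~\ref{s.statements} contains the statements and Section~\ref{s.prelim} the spectral preliminaries. Theorem~\ref{thm:A} is proved in Section~\ref{s.diff}. Section~\ref{s.appl} treats circle maps and the heteroclinic obstruction, and Section~\ref{s.examples} contains the examples.

\section{Statement of the main results}\label{s.statements}

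\subsection{Setting}
Let $M\subset\R^\ell$ be a compact connected smooth manifold of dimension $m$, without boundary and with the induced metric. For $s=k+\alpha$, with $k\ge0$ an integer and $0\le\alpha<1$, a map is $C^s$ if it is $k$ times continuously Fr\'echet differentiable and, when $\alpha>0$, its $k$th derivative is locally $\alpha$-H\"older. For real $r\ge1$, let $\cF^r$ be the Banach manifold of $C^r$ local diffeomorphisms of $M$. A map $f$ is \emph{exact} if every nonempty open set has an iterate equal to $M$.

Given $f\in\cF^1$ and a $C^1$ function $w$, called a \emph{weight}, put $w_n=\prod_{j<n}w\circ f^j$ and
\[
\cL_{f,w}\,g(x)=\sum_{f(y)=x}w(y)g(y),\qquad
Z_n(s)=\sup_{x\in M}\sum_{f^n(y)=x}|w_n(y)|\,\|Df^n(y)^{-1}\|^s .
\]
A \emph{potential} $\phi$ is always identified with the weight $e^\phi$. The sequence $Z_n(s)$ is submultiplicative, so $\rho_s=\lim Z_n(s)^{1/n}$ exists and is upper semicontinuous in $(f,w)$. If $\rho_0>0$, then $\log\rho_s$ is a continuous convex function of $s$.

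For $w\ge0$, the number $\lambda=\rho_0$ is the spectral radius of $\cL=\cL_{f,w}$ on $C^0(M)$. We call $P=\log\lambda$ the \emph{pressure}; it is convex and $1$-Lipschitz in $\phi$. Let $\cG$ be the set of pairs $(f,w)$ with $w\ge0$ such that:
\begin{itemize}
\item[(G1)] $\rho_s<\rho_0$ for some $s>0$;
\item[(G2)] there are a continuous function $h\ge0$ and a probability $\nu$, with $\nu(h)=1$, such that $\lambda^{-n}\cL^ng\to\nu(g)h$ uniformly for every continuous $g$.
\end{itemize}
Then $\cL h=\lambda h$, $\cL^*\nu=\lambda\nu$, and $\mu=h\nu$ is $f$-invariant. The \emph{critical exponent} is
\[
\kappa=\sup\{s>0:\rho_s<\rho_0\}\in(0,\infty].
\]
By convexity, $\rho_s<\rho_0$ if and only if $0<s<\kappa$.

\subsection{Spectral gap and equilibrium states}
The next proposition, which uses standard arguments, explains these hypotheses. Let $\chi_1(\eta)\le\dots\le\chi_m(\eta)$ be the Lyapunov exponents of an ergodic probability $\eta$, and let $F(\eta)=h_\eta(f)+\int\phi\,d\eta$. The topological pressure is $\Ptop=\sup_\eta F(\eta)$. We say that $\cL$ has a \emph{spectral gap on $C^k$} if (G2) holds and $\|\lambda^{-n}\cL^ng-\nu(g)h\|_k\le C\tau^n\|g\|_k$ for some $C>0$ and $\tau<1$.

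\begin{proposition}\label{p.range}
Let $f\in\cF^1$ and $\phi\in C^1(M)$.
\begin{enumerate}
\item If $f$ is exact, then \textup{(G1)} implies \textup{(G2)}.
\item If $k\ge1$ is an integer, $f$ and $\phi$ are $C^k$, and $\cL$ has a spectral gap on $C^k$, then $(f,\phi)\in\cG$ and $\kappa>k$.
\item $\log\rho_s\le\sup_\eta\{F(\eta)-s\chi_1(\eta)\}$ for every $s\ge0$.
\item $F(\eta)\le P$ whenever $\chi_1(\eta)\ge0$, and $P\le\Ptop\le\log\max\{\rho_0,\rho_{m-1}\}$. In particular $P=\Ptop$ if $m=1$ or $\kappa>m-1$.
\item If $(f,\phi)\in\cG$ and $P=\Ptop$ for all potentials near $\phi$, then $\mu$ is the unique equilibrium state.
\end{enumerate}
\end{proposition}

\subsection{Statement of the main results}

\subsubsection{Regularity with respect to the dynamics}
A tangent vector to $\cF^r$ at $f$ is a $C^r$ map $H$ with $H(x)\in T_{f(x)}M$. To it we associate the series
\[
V_H(x)=-\sum_{n\ge0}Df^{n+1}(x)^{-1}H(f^nx).
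\]

\begin{maintheorem}\label{thm:A}
Let $r\ge1$ and $0<s\le r$. The pairs $(f,\phi)\in\cF^r\times C^r(M)$ that lie in $\cG$ and satisfy $\kappa>s$ form an open set. On this set, with $g$ ranging over $C^s(M)$:
\begin{itemize}
\item[(i)] $(f,\phi)\mapsto P(f,\phi)$ is $C^s$;
\item[(ii)] $(f,\phi,g)\mapsto\int g\,d\nu_{f,\phi}$ and $(f,g)\mapsto\int g\,d\mu_{f,0}$ are $C^s$;
\item[(iii)] $(f,\phi,g)\mapsto\int g\,d\mu_{f,\phi}$ is $C^\sigma$ for every $\sigma<s$;
\item[(iv)] if $s\ge1$, the series $V_H$ converges in $L^1(\mu)$, and
\[
DP\cdot(H,\psi)=\int(\psi+d\phi\cdot V_H)\,d\mu_{f,\phi},\qquad
D_f\Big(\int g\,d\mu_{f,0}\Big)\cdot H=\int dg\cdot V_H\,d\mu_{f,0}.
\]
\end{itemize}
\end{maintheorem}

\begin{maincorollary}\label{cor:A}
Let $(f,\phi)\in\cF^r\times C^r(M)$, $r\ge1$, and assume one of the following:
\begin{itemize}
\item[(a)] $r$ is an integer, $\cL$ has a spectral gap on $C^r$, and $P=\Ptop$ near $(f,\phi)$;
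\item[(b)] $f$ is exact, and $\sup_\eta\{F(\eta)-s\chi_1(\eta)\}<\Ptop$ for some $s\ge\max\{r,m-1\}$.
\end{itemize}
Then the topological pressure is $C^r$ near $(f,\phi)$. The equilibrium state is unique, and its entropy and its integrals of $C^r$ observables are $C^\sigma$ for all $\sigma<r$. If $\phi=0$, the integrals of $C^r$ observables against the maximal entropy measure are $C^r$ functions of the map.
\end{maincorollary}

The spectral gap and the identity $P=\Ptop$ required in (a) are established in \cite{BCV16,BC19,BBCS24} for the classes studied there. So in each of them the pressure and the maximal entropy measure gain a full derivative. Case (b) involves no smallness assumption.

On the circle the critical exponent plays no role. A potential is \emph{hyperbolic} if $\sup_\eta\int\phi\,d\eta<\Ptop(f,\phi)$. This holds, for instance, if $\sup\phi-\inf\phi<\log|\deg f|$.

\begin{maintheorem}\label{thm:B}
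Let $M=S^1$ and $r\ge1$. The pairs $(f,\phi)\in\cF^r\times C^r(M)$ with $\phi$ hyperbolic form an open set, on which all the conclusions of Corollary~\ref{cor:A} hold. In particular, for $g\in C^r$, the integral of $g$ against the maximal entropy measure is a $C^r$ function on the set of all $f\in\cF^r$ with $|\deg f|\ge2$.
\end{maintheorem}

No transitivity is assumed, and $f$ may have attracting or neutral periodic orbits of any kind. For $C^\infty$ data the dependence is $C^\infty$.

\subsubsection{Limits to regularity}

\begin{maintheorem}\label{thm:C}
The exponents in Theorem~\ref{thm:A} are optimal.
\begin{itemize}
\item[(i)] Let $T$ be the doubling map, so that $\kappa(T,0)=\infty$. On no neighbourhood of $(T,0)$ in $\cF^r\times C^r(S^1)$ is $P$ of class $C^s$ with $s>r$. If $r$ is an integer, $\int\cos2\pi x\,d\mu_{f,\phi}$ is $C^r$ on no such neighbourhood.
\item[(ii)] For each $\sigma>0$ there are a $C^\infty$ pair $(f,\phi)\in\cG$ on $\T^2$ with $\kappa=\sigma$, a smooth family $(f_t)$ with $f_0=f$, and $G\in C^\infty$, with the following property. For every small $\delta>0$, both
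\[
\int G\,d\mu_{f_t,\phi}\qquad\text{and}\qquad \Ptop(f_t,\phi+\delta G)-\log2=P(f_t,\phi+\delta G)-\log2
\]
vanish for small $t\le0$, and are at least $c\,t^\sigma$ for small $t>0$, where $c=c(\delta)>0$.
\end{itemize}
\end{maintheorem}

The functions in (ii) are not $C^s$ for any $s>\sigma$, nor for $s=\sigma$ if $\sigma$ is an integer. For $\sigma\le1$ they are not differentiable, so linear response fails in spite of a uniform spectral gap on a H\"older space.

That example is a special map. The last theorem shows that finite smoothness is also a robust phenomenon. We say that $P$ is \emph{smooth near} a $C^\infty$ pair if it is $C^\infty$ along every smooth finite-dimensional family in some $C^\infty$ neighbourhood of that pair.

\begin{maintheorem}\label{thm:D}
\textup{(i)} Let $f\in\cF^\infty$ be exact. Suppose that $f$ has a repelling fixed point $q$, a hyperbolic fixed point $p$ with a contracting eigenvalue, and a backward orbit $q=\xi_0,\xi_1,\xi_2,\dots$ converging to $p$. Then $P$ is smooth near no $C^\infty$ pair $(f,\phi)\in\cG$.

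\textup{(ii)} For $1<a<2$, the map
\[
f_a(x,y)=\Big(2x-\frac a{2\pi}\cos^2(\pi y)\sin(2\pi x),\ 5y\Big)
\]
of $\T^2$ has a $C^1$ neighbourhood $\mathcal O$ such that $P$ is smooth near no $C^\infty$ pair $(f,\phi)\in\cG$ with $f\in\mathcal O$. Given $k$, if $a$ is close to $1$, then on a neighbourhood of $(f_a,0)$ the topological pressure is $C^k$ and nowhere $C^\infty$.
\end{maintheorem}

\begin{remark}
The exponent $\kappa$ is optimal as a bound valid for all pairs. We do not claim that it is the exact regularity at each pair. Theorem~\ref{thm:D} does not say which derivative fails to exist, and it concerns the joint dependence on $(f,\phi)$. We do not know whether, for exact maps, every negative Lyapunov exponent obstructs smoothness.
\end{remark}

\section{Preliminaries}\label{s.prelim}

\subsection{Stability of the spectral gap}
We use the following result of Hennion \cite{He93} and Keller and Liverani \cite{KL99}.

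\begin{theorem}\label{t.KL}
Let $0<\alpha<1$, and let $(T_\theta)$ be a family of bounded operators on $C^\alpha(M,\C)$ that is continuous in $L(C^\alpha,C^0)$. Assume that, for constants $C$ and $\vartheta<K$,
\[
\|T_\theta^ng\|_0\le CK^n\|g\|_0,\qquad \|T_\theta^ng\|_\alpha\le C\vartheta^n\|g\|_\alpha+CK^n\|g\|_0 .
\]
Then the essential spectral radius of $T_\theta$ is at most $\vartheta$. Suppose that $T_{\theta_0}$ has an algebraically simple eigenvalue of modulus greater than $\vartheta$, and that the rest of its spectrum lies in a smaller disc. Then the same holds for $\theta$ near $\theta_0$. The eigenvalue $\lambda_\theta$ and its projection $\Pi_\theta\in L(C^\alpha,C^0)$ are continuous in $\theta$, and there are $C'$ and $\tau<1$, independent of $\theta$, such that
\begin{equation}\label{e.gap}
\|\lambda_\theta^{-n}T_\theta^n-\Pi_\theta\|_\alpha\le C'\tau^n\qquad(n\ge0).
\end{equation}
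\end{theorem}

\begin{lemma}\label{l.stab}
Let $(f_0,w_0)\in\cG$ and $0<\alpha<\min\{1,\kappa\}$. The conclusions of Theorem~\ref{t.KL} hold for $\cL_{f,w}$, with $(f,w)$ near $(f_0,w_0)$ in $\cF^1\times C^1(M,\C)$. The leading eigenvalue $\lambda$ is holomorphic in $w$. If $w\ge0$, then $(f,w)\in\cG$, $\lambda=\rho_0$, $\Pi g=\nu(g)h$, and
\begin{equation}\label{e.dw}
D_w\lambda\cdot v=\nu(\cL_{f,v}h).
\end{equation}
In particular $\cG$ is open, $\kappa$ is lower semicontinuous on $\cG$, and $h$ and $\nu$ vary continuously in the uniform and weak$^*$ topologies.
\end{lemma}

\begin{proof}
Fix $n$. For nearby points $x,x'$, the $n$th preimages can be paired so that $\dist(y,y')\le2\|Df^n(y)^{-1}\|\dist(x,x')$. Using the uniform norm for distant points, we obtain for the H\"older constant
\[
|\cL^ng|_\alpha\le2Z_n(\alpha)|g|_\alpha+C_n\|g\|_0,
\]
with $C_n$ locally uniform in $(f,w)$. Take $\vartheta\in(\rho_\alpha,\rho_0)$ and $N$ with $2Z_N(\alpha)<\vartheta^N$ at $(f_0,w_0)$. This inequality persists nearby, and iteration gives the inequalities of Theorem~\ref{t.KL}. Moreover
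\begin{equation}\label{e.weak}
\|(\cL_{f,w}-\cL_{f',w'})g\|_0\le C\big(\dist_{C^0}(f,f')^\alpha+\|w-w'\|_0\big)\|g\|_\alpha .
\end{equation}
So far only (G1) has been used. Since $\|\cL^n1\|_0\ge\rho_0^n$, the operator $\cL_{f_0,w_0}$ has an eigenvalue of modulus at least $\rho_0$. By (G2), every generalized eigenvector for such an eigenvalue is a multiple of $h$. So Theorem~\ref{t.KL} applies. Holomorphy and \eqref{e.dw} follow from classical perturbation theory, because $\cL_{f,w}$ is linear in $w$.

Let $w\ge0$. By continuity $\Pi1\ne0$, so $\lambda^{-n}\cL^n1\to\Pi1$ forces $\lambda=\rho_0$. By positivity the operators $\lambda^{-n}\cL^n$ are uniformly bounded on $C^0$, and (G2) follows by density. Condition (G1) holds because $\rho_\alpha$ is upper semicontinuous and $\lambda$ is continuous.
\end{proof}

\subsection{A Perron--Frobenius criterion}

\begin{lemma}\label{l.PF}
Let $(f,\phi)$ satisfy \textup{(G1)}. Suppose that there is a set $X\subset M$ such that:
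\begin{itemize}
\item[(a)] $\dist(\xi,f^{-n}x)\to0$ for all $\xi\in X$ and $x\in M$;
\item[(b)] no H\"older eigenfunction of $\cL$ with eigenvalue of modulus $\lambda$ vanishes identically on $X$.
\end{itemize}
Then \textup{(G2)} holds.
\end{lemma}

\begin{proof}
By the previous proof, $\cL$ is quasi-compact on $C^\alpha$ for small $\alpha$, with spectral radius $\lambda$. For $|z|>\lambda$ we have $|(z-\cL)^{-1}g|\le\|g\|_0\,(|z|-\cL)^{-1}1$. Hence $(t-\cL)^{-1}1\ge0$ has a pole at $t=\lambda$, and its leading Laurent coefficient is an eigenfunction $h\ge0$. If $h(x)=0$, then $h$ vanishes on all preimages of $x$, hence on $X$, contrary to (b). So $h>0$. It follows that $\lambda^{-n}\cL^n$ is bounded on $C^0$, and there are no Jordan blocks of modulus $\lambda$.

Let $\cL u=z\lambda u$ with $|z|=1$, and let $|u/h|$ be maximal at $x$. The number $z^n(u/h)(x)$ is a convex combination, with positive coefficients, of the values of $u/h$ on $f^{-n}x$. So all these values equal $z^n(u/h)(x)$. By (a), $z=1$ and $u/h$ is constant on $X$. By (b), $u$ is a multiple of $h$. Thus $\lambda$ is a simple dominant eigenvalue, and (G2) follows by density.
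\end{proof}

\subsection{Proof of Proposition~\ref{p.range}}
(1) Apply Lemma~\ref{l.PF} with $X=M$.

(2) Fix $n$, $x$ and a unit vector $v\in T_xM$. For $y\in f^{-n}x$, let $e_y$ be the unit vector in the direction of $Df^n(y)^{-1}v$. Let $\beta$ be a bump function on $\R^\ell$ equal to $1$ near $0$, and put
\[
g_\vep(z)=\sum_y\langle z-y,e_y\rangle^k\beta\big((z-y)/\vep\big).
\]
For small $\vep$ the norm $\|g_\vep\|_k$ is bounded independently of $n,x,v$, and $\nu(g_\vep)\to0$ as $\vep\to0$. The $k$th derivative of $\cL^ng_\vep$ at $x$ in the direction $v$ is $k!\sum_yw_n(y)|Df^n(y)^{-1}v|^k$. By the spectral gap this sum is at most $C(\tau\lambda)^n$. Summing over an orthonormal basis gives $\rho_k\le\tau\lambda$.

(3) There is $\vep_0>0$ such that all the sets $f^{-n}x$ are $(n,\vep_0)$-separated. So $\log\rho_s$ is at most the topological pressure of the subadditive sequence $S_n\phi+s\log\|(Df^n)^{-1}\|$, where $S_n\phi=\sum_{j<n}\phi\circ f^j$. By the subadditive variational principle \cite{CFH08}, that pressure is the stated supremum.

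(4) The inequality $P\le\Ptop$ is (3) with $s=0$. The rest is a variant of Ruelle's folding inequality, compare \cite{Li03}. Let $J_n(y)$ be the product of those singular values of $Df^n(y)^{-1}$ that exceed $1$. As in the proof of Ruelle's inequality, there are $C=C(M)$ and finite partitions $\mathcal P_\delta$ of diameter at most $\delta$ with the following property. For fixed $n$ and small $\delta$, the image of an atom containing $x$ under the inverse branch $x\mapsto y$ of $f^n$ meets at most $CJ_n(y)$ atoms. For continuous $\psi$, Jensen's inequality on each atom of $f^{-n}\mathcal P_\delta$ gives
\[
H_\eta(\mathcal P_\delta\,|\,f^{-n}\mathcal P_\delta)+\int\psi\,d\eta\le\log\sup_x\sum_{f^n(y)=x}CJ_n(y)e^{\psi(y)}+o(1)\qquad(\delta\to0).
\]
The lower limit of the first term is at least $nh_\eta(f)$. Take $\psi=S_n\phi-\log J_n+s\log\|(Df^n)^{-1}\|$, divide by $n$ and let $n\to\infty$. We get
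\[
F(\eta)\le\log\rho_s+s\chi_1(\eta)+\sum_i\max\{0,-\chi_i(\eta)\}.
\]
If $\chi_1\ge0$, take $s=0$. If $\chi_1<0\le\chi_m$, take $s=m-1$ to get $F(\eta)\le\log\rho_{m-1}$. If $\chi_m<0$, then $h_\eta(f)=0$ and $F(\eta)=\int\phi\,d\eta\le\log\rho_0$.

(5) The conditional probability under $\mu$ of the preimage $y$, given $f(y)$, is $e^{\phi(y)}h(y)/(\lambda h(fy))$. The entropy $h_\mu(f)$ is at least the mean entropy of these conditional probabilities. Since $\log h\in L^1(\mu)$, this mean equals $P-\int\phi\,d\mu$. So $\mu$ is an equilibrium state. Any equilibrium state $\eta$ satisfies $P(f,\phi+tg)\ge P(f,\phi)+t\int g\,d\eta$ for $g\in C^\infty$ and small $|t|$. By \eqref{e.dw}, $\int g\,d\eta=\int g\,d\mu$. \qed

\section{Differentiability results}\label{s.diff}

Let $\mathbb E$ be a Banach space. Consider a family $(f_\theta,w_\theta)$, for $\theta\in\mathbb E$ near $0$, such that $f_\theta(x)$ and $w_\theta(x)\ge0$ are $C^r$ functions of $(\theta,x)$. Assume that $(f_0,w_0)\in\cG$, and fix $s\in(0,r]$ with $s<\kappa(f_0,w_0)$.

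Let $\cC^\sigma$ be the class of $C^\sigma$ maps $G(\theta,x)$, with values in a Banach space, whose $C^\sigma$ norm $\|G\|_\sigma$ is finite on $B\times M$ for some ball $B$ centred at $0$. It includes functions of $\theta$ alone. We write $\nu(G)$ for the function $\theta\mapsto\int G(\theta,\cdot)\,d\nu_\theta$, and put $\tL=\lambda^{-1}\cL$. The estimates \eqref{e.gap} and \eqref{e.weak} extend to vector-valued functions by composing with linear functionals.

\begin{theorem}\label{t.family}
We have $\lambda\in\cC^s$, and $\nu(G)\in\cC^s$ for every $G\in\cC^s$. Moreover $h\in\cC^\sigma$ for every $\sigma<s$.
\end{theorem}

We use the interpolation inequality
\begin{equation}\label{e.interp}
\|U\|_{\sigma'}\le C\|U\|_0^{1-\sigma'/\sigma}\|U\|_\sigma^{\sigma'/\sigma}\qquad(0\le\sigma'<\sigma)
\end{equation}
on $B\times M$. Its usual proof by Taylor's formula is valid in Banach spaces, since a ball satisfies a uniform interior cone condition.

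\subsection{Transfer operators in space and parameter}

\begin{lemma}\label{l.growth}
Let $0\le\sigma\le r$, and let $A\in\cC^\sigma$ take values in the bounded operators of a Banach space $Y$. For $Y$-valued $U$, put
\[
\bM U(\theta,x)=\sum_{f_\theta(y)=x}A(\theta,y)U(\theta,y).
\]
Let $A_n(y)=A(0,f_0^{n-1}y)\cdots A(0,y)$ and
\[
R_n=\sup_x\sum_{f_0^n(y)=x}\|A_n(y)\|\max\{1,\|Df_0^n(y)^{-1}\|\}^\sigma .
\]
If $R>\limsup R_n^{1/n}$, then on every sufficiently small ball $B$ we have $\|\bM^nU\|_\sigma\le C_BR^n\|U\|_\sigma$ for all $n$ and $U$.
\end{lemma}

\begin{proof}
Fix $N$ and $R'>R_N$. On a small ball, $\|\bM^NU\|_0\le R'\|U\|_0$, which settles the case $\sigma=0$. Let $\sigma>0$, and work in a fixed finite atlas of $M$.

By the implicit function theorem, the local inverses $\Psi(\theta,x)=(\theta,y(\theta,x))$ of $(\theta,y)\mapsto(\theta,f_\theta^Ny)$ are $C^r$, with finite norm when $B$ is small. Multiply the norm of $\mathbb E$ by a constant, depending on $N$, so large that $\|\partial_\theta y\|\le1$. Then
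\[
\|D\Psi\|\le c_0\max\{1,\|Df_\theta^N(y)^{-1}\|\},
\]
where $c_0$ depends only on the atlas.

Let $[U]_\sigma$ be the top-order seminorm. It is the supremum of $\|D^\sigma U\|$ if $\sigma$ is an integer, and the H\"older constant of $D^{\lfloor\sigma\rfloor}U$ otherwise. Apply the Leibniz and chain rules to $\bM^NU$. For each branch, just one term involves $[U]_\sigma$, and its coefficient is the norm of the weight times $\|D\Psi\|^\sigma$. The other terms are bounded by a multiple of $\|U\|_{\sigma'}$, where $\sigma'=\lceil\sigma\rceil-1$. In the H\"older case, so is the contribution of pairs of points whose distance exceeds a small constant depending on $N$. Hence, for small $B$,
\[
[\bM^NU]_\sigma\le cR'[U]_\sigma+C_N\|U\|_{\sigma'}\le2cR'[U]_\sigma+C'_N\|U\|_0 .
\]
Here $c\ge1$ depends only on $\sigma$ and the atlas, and the second step uses \eqref{e.interp}. For large $K$, the operator $\bM^N$ therefore has norm at most $2cR'$ for the equivalent norm $[U]_\sigma+K\|U\|_0$. Choose $N$ and $R'$ with $2cR'<R^N$.
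\end{proof}

\subsection{Regularity below the endpoint}
For $G\in\cC^\sigma$ with $\sigma>0$, define
\[
u_G=\sum_{n\ge0}\tL^n\big(G-\nu(G)\big).
\]
By \eqref{e.gap} the series converges uniformly, and $u_G-\tL u_G=G-\nu(G)$ and $\nu(u_G)=0$.

\begin{lemma}\label{l.soft}
The functions $\lambda$ and $h$ lie in $\cC^{\sigma'}$ for all $\sigma'<s$. If $G\in\cC^\sigma$ with $0<\sigma\le s$, then $\nu(G)$ and $u_G$ lie in $\cC^{\sigma'}$ for all $\sigma'<\sigma$.
\end{lemma}

\begin{proof}
We use the following consequence of \eqref{e.interp}.
\begin{itemize}
\item[$(*)$] Suppose that $\|U_n\|_0\le C\tau^n$ on some ball, with $\tau<1$. Suppose also that for each $\vep>0$ there is a ball on which $\|U_n\|_\sigma\le C_\vep e^{\vep n}$. Then $\sum U_n\in\cC^{\sigma'}$ for all $\sigma'<\sigma$.
\end{itemize}
Dividing $w$ by a constant, assume that $\lambda(0)=1$. Since $\max\{\rho_0,\rho_s\}=1$, Lemma~\ref{l.growth} gives $\|\cL^n1\|_s\le C_\vep e^{\vep n}$ on a ball depending on $\vep$. Choose $x_0$ with $h_0(x_0)>0$, and for large $n$ put
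\[
q_n(\theta)=\cL_\theta^{n+1}1(x_0)\big/\cL_\theta^n1(x_0).
\]
By Lemma~\ref{l.stab}, $\|q_n-\lambda\|_0\le C\tau^n$, and the denominator is at least $c\,e^{-\vep n}$ on a small ball. So $\|q_n\|_s\le C'_\vep e^{c_s\vep n}$, where $c_s$ depends only on $s$. Applying $(*)$ to $q_{n+1}-q_n$ gives the claim for $\lambda$.

Now the weight $w/\lambda$ lies in $\cC^{\sigma''}$ for all $\sigma''<\sigma$, so Lemma~\ref{l.growth} applies to $\tL$ on $\cC^{\sigma''}$ with $R=e^\vep$. By \eqref{e.gap} and $(*)$, applied to $\tL^{n+1}G-\tL^nG$, the limit $\nu(G)h$ lies in $\cC^{\sigma'}$ for all $\sigma'<\sigma$. Taking $G=1$ gives the claim for $h$. Evaluating at $x_0$ then gives the claim for $\nu(G)$. Finally, apply $(*)$ to $\tL^n(G-\nu(G))$.
\end{proof}

\subsection{The endpoint}
Let $\pi_x:\R^\ell\to T_xM$ be the orthogonal projection. We regard the differential in $x$ of a $Y$-valued function $U$ as the function $dU=D_xU\circ\pi_x$, with values in $L(\R^\ell,Y)$. The next lemma says that $dh$ and $du_G$ suffer no loss of regularity.

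\begin{lemma}\label{l.grad}
If $1\le\sigma\le s$ and $G\in\cC^\sigma$, then $h$ and $u_G$ are $C^1$ in $x$, and $dh,\,du_G\in\cC^{\sigma-1}$.
\end{lemma}

\begin{proof}
For $U$ of class $C^1$ in $x$ we have $d(\tL U)=\bM\,dU+\bK U$, where
\begin{align*}
\bM\omega(x)&=\lambda^{-1}\sum_{f(y)=x}w(y)\,\omega(y)\,Df(y)^{-1}\pi_x,\\
\bK U(x)&=\lambda^{-1}\sum_{f(y)=x}U(y)\,dw(y)\,Df(y)^{-1}\pi_x .
\end{align*}
By Lemma~\ref{l.soft} the coefficients lie in $\cC^{\sigma-1}$. For $\bM$, with the exponent $\sigma-1$, the growth rate in Lemma~\ref{l.growth} is at most $\max\{\rho_1,\rho_\sigma\}/\rho_0<1$. So on a small ball $\bM$ has spectral radius less than $1$, both on $\cC^0$ and on $\cC^{\sigma-1}$.

The partial sums $u_n$ of $u_G$ converge uniformly and satisfy $du_{n+1}=\bM\,du_n+\bK u_n+dG$. Hence $du_n$ converges uniformly. The same argument applies to $\tL^n1\to h$. We obtain
\begin{equation}\label{e.du}
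du_G=\sum_{n\ge0}\bM^n(\bK u_G+dG),\qquad dh=\sum_{n\ge0}\bM^n\bK h .
\end{equation}
By Lemma~\ref{l.soft}, $u_G$ and $h$ lie in $\cC^{\sigma-1}$. So both series converge in $\cC^{\sigma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.family}]
The claim about $h$ is in Lemma~\ref{l.soft}. For $0\le\sigma\le s$ we prove:
\begin{itemize}
\item[$(\mathrm I_\sigma)$] $\lambda\in\cC^\sigma$, and $\nu(G)\in\cC^\sigma$ for every $G\in\cC^\sigma$.
\end{itemize}
The case $\sigma=0$ follows from Lemma~\ref{l.stab}. Let $\sigma>0$. Denote the objects at a parameter $\theta'$ with a prime, and those at $\theta$ without one. Since $\nu'\circ\tL'=\nu'$, we have
\begin{align}
(\lambda'-\lambda)\,\nu'(h)&=\nu'\big((\cL'-\cL)h\big),\label{e.id1}\\
\nu'(G')-\nu(G)&=\nu'(G'-G)+\nu'\big((\tL'-\tL)u_G\big).\label{e.id2}
\end{align}

Suppose that $\sigma<1$. By \eqref{e.gap} with $\alpha=\sigma$, the functions $h$ and $u_G$ are bounded in $C^\sigma(M)$ uniformly in $\theta$. Also $\nu'(h)\ge1/2$ on a small ball. By \eqref{e.weak} and \eqref{e.id1}, $\lambda$ is $\sigma$-H\"older. Then \eqref{e.id2} shows that $\nu(G)$ is $\sigma$-H\"older.

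Suppose that $\sigma\ge1$ and that $(\mathrm I_{\sigma-1})$ holds. For a fixed $C^1$ function $U$ on $M$, the map $\theta\mapsto\cL_\theta U$ is differentiable in the uniform norm, with derivative
\[
\dot\cL U(x)=\sum_{f(y)=x}\Big(U\,\partial_\theta w-(U\,dw+w\,dU)\,(Df)^{-1}\partial_\theta f\Big)(y).
\]
By Lemma~\ref{l.grad} this applies to $h$ and $u_G$. Together with Lemma~\ref{l.soft}, it also shows that $\dot\cL h$ and $\dot\cL u_G$ lie in $\cC^{\sigma-1}$. Let $\theta'\to\theta$ in \eqref{e.id1}, and then in \eqref{e.id2}. Using the continuity of $\nu$ and the identity $\nu(\cL u_G)=0$, we find that $\lambda$ and $\nu(G)$ are differentiable, with
\begin{equation}\label{e.deriv}
D\lambda=\nu(\dot\cL h),\qquad D\big[\nu(G)\big]=\nu\big(\partial_\theta G+\lambda^{-1}\dot\cL u_G\big).
\end{equation}
By $(\mathrm I_{\sigma-1})$, both right-hand sides lie in $\cC^{\sigma-1}$. This proves $(\mathrm I_\sigma)$.
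\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:A}}
Openness follows from Lemma~\ref{l.stab}. Take as parameter $\theta=(H,\psi,g)$, corresponding to the map $\mathrm{pr}\circ(f+H)$, the potential $\phi+\psi$ and the observable $g$. Here $\mathrm{pr}$ is the nearest-point projection onto $M$. The evaluation map $C^t(M)\times M\to\R$ is of class $C^t$ for every $t>0$. So Theorem~\ref{t.family} applies, at any base point, with $G(\theta,x)=g(x)$. It gives (i) and (ii), since $h=1$ and $\mu=\nu$ when $\phi=0$. It gives (iii) because $\mu(g)=\nu(gh)$.

For (iv), note that $\int\|(Df^n)^{-1}\|\,d\nu\le\lambda^{-n}Z_n(1)$ decays exponentially. So $V_H$ converges in $L^1(\mu)$. Put $W=(Df)^{-1}H$. By \eqref{e.deriv},
\[
DP\cdot(H,\psi)=\nu\big(\psi h-(h\,d\phi+dh)W\big).
\]
Since $\bK h=\bM(h\,d\phi)$, formula \eqref{e.du} gives $h\,d\phi+dh=\sum_{n\ge0}\bM^n(h\,d\phi)$. For any $\omega$,
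\[
\nu\big((\bM^n\omega)W\big)=\int\omega(x)\,Df^{n+1}(x)^{-1}H(f^nx)\,d\nu(x).
\]
This proves the first formula. If $\phi=0$, then $\bK=0$ and $du_g=\sum\bM^n\,dg$. The second formula follows from \eqref{e.deriv} in the same way.

In case (a) of the corollary, Proposition~\ref{p.range}(2) gives $(f,\phi)\in\cG$ and $\kappa>r$. In case (b), ergodic measures with $F(\eta)$ close to $\Ptop$ have $\chi_1>0$, so $P=\Ptop$ by part (4) of that proposition. Parts (3) and (1) then give $(f,\phi)\in\cG$ and $\kappa>s\ge m-1$. This persists nearby, and hence so does $P=\Ptop$. In both cases we conclude by Theorem~\ref{thm:A}, Proposition~\ref{p.range}(5) and the identity $h_\mu(f)=P-\int\phi\,d\mu$. \qed

\begin{remark}
For $t>s$, the map $x\mapsto\delta_x\in(C^t(M))^*$ is $C^s$. Taking it as $G$ shows that (ii) and (iii) also hold for the measures as elements of $(C^t(M))^*$, in the norm topology.
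\end{remark}

\section{Smoothness and its obstructions}\label{s.appl}

\subsection{Circle maps}
We prove Theorem~\ref{thm:B}. The idea is to lower the potential near the strongly attracting orbits, which changes neither the pressure nor the equilibrium state. By Proposition~\ref{p.range}(4), $P=\Ptop$ for all pairs. Let
\[
\Delta=P(f,\phi)-\sup_\eta\int\phi\,d\eta>0,\qquad \vep=\frac{\Delta}{2r+2}.
\]
Since $f$ has positive entropy, $|\deg f|\ge2$.

\emph{Step 1: strong sinks.} Let $\eta$ be ergodic with $\chi_1(\eta)\le-\vep$. By the maximal ergodic theorem there is a recurrent generic point $x$ with $|(f^n)'(x)|\le e^{-n\vep/2}$ for all $n\ge1$. By uniform continuity of $\log|f'|$, we have $|(f^n)'|\le e^{-n\vep/4}$ on $B(x,2\delta)$, where $\delta$ is independent of $\eta$. A suitable iterate then contracts $\overline{B(x,\delta)}$ into itself. So $\eta$ is carried by a hyperbolic attracting periodic orbit whose basin contains $B(x,\delta)$. Basins are disjoint, so there are finitely many such orbits.

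Choose an open neighbourhood $A\ne S^1$ of these orbits such that every $\hat f$ that is $C^1$-close to $f$ maps $\overline A$ into $A$, and a fixed iterate of $\hat f$ contracts on $\overline A$. Every ergodic measure of $\hat f$ that charges $A$ then has zero entropy. Let $\beta\ge0$ be smooth, supported in $A$ and equal to $1$ on these orbits. Put $\tilde\phi=\phi-K\beta$ with $K$ large. Then $P(f,\tilde\phi)=P(f,\phi)=:P$.

\emph{Step 2: the gap.} We bound $h_\eta(f)+\int\tilde\phi\,d\eta-r\chi_1(\eta)$.
\begin{itemize}
\item If $\chi_1\ge\vep$, it is at most $P-r\vep$.
\item If $|\chi_1|<\vep$, Ruelle's inequality bounds it by $P-\Delta+(r+1)\vep=P-\Delta/2$.
\item If $\chi_1\le-\vep$, it is at most $P-1$, provided $K$ is large.
\end{itemize}
By Proposition~\ref{p.range}(3), the pair $(f,\tilde\phi)$ satisfies (G1) with $\kappa>r$.

\emph{Step 3: condition \textup{(G2)}.} Let $D=\deg f$, and let $\tilde f$ be a lift of $f$. The limit of $D^{-n}\tilde f^n$ induces a monotone degree-one semiconjugacy $\varpi$ from $f$ to $x\mapsto Dx$. It maps $f^{-n}x$ bijectively onto a set of $|D|^n$ equally spaced points. Let $X$ be the set of points whose $\varpi$-fibre is a singleton. Then condition (a) of Lemma~\ref{l.PF} holds. Only countably many fibres are nontrivial, so $\overline X$ meets every fibre.

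Let $u$ be $\alpha$-H\"older, with $\alpha<1$, and vanish on $X$. The points of $f^{-n}x$ lie in distinct fibres, which are disjoint arcs, so $\sum_{f^n(y)=x}|u(y)|^{1/\alpha}\le C$. H\"older's inequality gives, for the operator with potential $\tilde\phi$,
\[
\|\cL^nu\|_0\le C\big(\sup e^{S_n\tilde\phi}\big)^\alpha\|\cL^n1\|_0^{1-\alpha}.
\]
The right side has exponential growth rate at most $P-\alpha\Delta$. This proves condition (b), so $(f,\tilde\phi)\in\cG$.

\emph{Step 4: conclusion.} Let $(\hat f,\hat\phi)$ be near $(f,\phi)$. By Lemma~\ref{l.stab} and the upper semicontinuity of $\sup_\eta\int\phi\,d\eta$,
\[
P(\hat f,\hat\phi)\ge P(\hat f,\hat\phi-K\beta)>P-\tfrac\Delta3,\qquad \sup_\eta\int\hat\phi\,d\eta<P-\tfrac{2\Delta}3 .
\]
So $\hat\phi$ is hyperbolic, and measures of zero entropy contribute to neither pressure. Hence $\hat\phi$ and $\hat\phi-K\beta$ have the same pressure and the same equilibrium states. Now apply Theorem~\ref{thm:A} with $s=r$, and Proposition~\ref{p.range}(5).

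If $\phi=0$, the potential $-K\beta$ vanishes on the backward invariant set $S^1\setminus A$. By (G2), this set carries $\nu$, and $h=1$ on it. So the maximal entropy measure is $\nu_{\hat f,-K\beta}$, and Theorem~\ref{thm:A}(ii) applies. \qed

\subsection{Propagation of smoothness}

\begin{lemma}\label{l.path}
Let $f\in\cF^\infty$ be exact, and let $\phi_0,\phi_1$ be smooth potentials with $(f,\phi_i)\in\cG$. There are a smooth $\psi$ and $L>0$ such that the polygonal path with vertices $\phi_0$, $\phi_0+L\psi$, $\phi_1+L\psi$, $\phi_1$ stays in $\cG$.
\end{lemma}

\begin{proof}
Let $\mu_i=\mu_{f,\phi_i}$. For small $s$ we have $\int\|(Df^n)^{-1}\|^s\,d\mu_i\to0$. By Jensen's inequality there is $N$ with $\int\log\|(Df^N)^{-1}\|\,d\mu_i<0$ for $i=0,1$. Choose a smooth $\psi\le-\frac1N\log\|(Df^N)^{-1}\|$ with $\int\psi\,d\mu_i>0$. Split $f^n$ into blocks of length $N$ in the $N$ possible ways and average. This gives $\log\|(Df^n)^{-1}\|\le C-S_n\psi$. Hence, for every potential $\varphi$,
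\[
\log\rho_s(f,\varphi)\le P(f,\varphi-s\psi).
\]
The convex function $t\mapsto P(f,\phi_i+t\psi)$ has positive derivative at $0$. So it is strictly increasing on $[-s,\infty)$ for some $s>0$, and it tends to infinity. This gives (G1) for $\phi_i+t\psi$ when $t\ge0$. For large $L$ we have $P(f,\varphi+L\psi)>P(f,\varphi)$ for all $\varphi\in[\phi_0,\phi_1]$. This gives (G1) for $\varphi+L\psi$, with $s=L$. Proposition~\ref{p.range}(1) gives (G2).
\end{proof}

We need the two-constants theorem \cite{Ra95} in the following form. Let $\mathcal N\subset\C^k$ be a domain, $B\subset\mathcal N\cap\R^k$ a real ball, and $K\subset\mathcal N$ a compact set. Then there is $\vartheta>0$ such that
\begin{equation}\label{e.two}
\sup_K|c|\le\big(\sup_B|c|\big)^\vartheta\qquad\text{for every holomorphic $c$ on $\mathcal N$ with $|c|\le1$.}
\end{equation}
This follows by applying the one-variable theorem in each coordinate, and then along a chain of polydiscs.

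\begin{lemma}\label{l.prop}
Let $f\in\cF^\infty$ be exact, and let $P$ be smooth near $(f,\phi)\in\cG$. Let $\beta\ge0$ be a smooth weight with $(f,\beta)\in\cG$, let $v,v'$ be smooth functions, and let $(f_t)$ be a smooth family with $f_0=f$. Then for every small $\vep$ the function
\[
t\mapsto\partial_z\lambda(f_t,\beta+\vep v+zv')\big|_{z=0}
\]
is $C^\infty$ near $t=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.stab} there is $\delta>0$ such that the weights $\beta+\delta'$, $0\le\delta'\le\delta$, give pairs in $\cG$. Apply Lemma~\ref{l.path} to $\phi_0=\phi$ and $\phi_1=\log(\beta+\delta)$. For $\mathbf z\in\C^6$ put
\[
W(\mathbf z)=\exp(z_1\phi_0+z_2\phi_1+z_3\psi)+z_4+z_5v+z_6v'.
\]
We obtain a path in $\R^6$ from $\mathbf z_0=(1,0,0,0,0,0)$ to $\mathbf z_1=(0,1,0,-\delta,0,0)$ along which $(f,W(\mathbf z))\in\cG$. Note that $W(\mathbf z_0)=e^\phi$ and $W(\mathbf z_1)=\beta$.

By Lemma~\ref{l.stab} and compactness, one H\"older exponent serves along the whole path. Thus there are $t_1>0$ and a domain $\mathcal N\subset\C^6$ containing the path with the following property. The leading eigenvalue $\Lambda(t,\mathbf z)$ of $\cL_{f_t,W(\mathbf z)}$ is bounded and continuous on $(-t_1,t_1)\times\mathcal N$, and holomorphic in $\mathbf z$. After reducing $t_1$, the hypothesis says that $\Lambda$ is $C^\infty$ in $(t,\mathbf z)$ for real $\mathbf z$ near $\mathbf z_0$.

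Let $\varsigma$ be a bump function supported in $(-t_1,t_1)$ and equal to $1$ near $0$. The functions
\[
c_\omega(\mathbf z)=\int\varsigma(t)\Lambda(t,\mathbf z)e^{-i\omega t}\,dt\qquad(\omega\in\R)
\]
are holomorphic and uniformly bounded on $\mathcal N$. They decay faster than any power of $|\omega|$, uniformly on a real ball about $\mathbf z_0$. By \eqref{e.two} they do so uniformly on a complex ball about $\mathbf z_1$. By Cauchy's estimate the same holds for $\partial_{z_6}c_\omega$. Fourier inversion finishes the proof.
\end{proof}

\subsection{The heteroclinic obstruction}
We prove Theorem~\ref{thm:D}(i). Suppose that $P$ is smooth near $(f,\phi)\in\cG$. Dropping initial terms, assume that $\xi_1\ne q$. The points $\xi_j$ are then distinct and different from $p$. Put $O=\{\xi_j:j\ge1\}\cup\{p\}$.

\emph{Step 1: orbits near the connection.} Near $p$, choose smooth coordinates $(a,b)$ in which the local unstable and stable manifolds are $\{b=0\}$ and $\{a=0\}$. With adapted norms, the inverse branch $(a,b)\mapsto(a',b')$ fixing $p$ satisfies
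\[
|a'|\le\vartheta|a|,\qquad\vartheta^{-1}|b|\le|b'|\le\Theta|b|
\]
on a box $|a|,|b|\le\delta_0$, for some $\vartheta<1<\Theta$. For $j\ge J$, say, the point $\xi_j$ lies inside this box, and hence in $\{b=0\}$.

Choose a smooth curve $\zeta_t$ with $\zeta_0=\xi_1$, and let $\zeta_t^1=\zeta_t,\zeta_t^2,\dots$ be its preimages following $\xi_1,\xi_2,\dots$. Take the curve so that $|b(\zeta_t^J)|\asymp|t|$. Let $n(t)$ be the first $j\ge J$ with $|b(\zeta_t^j)|>\delta_0/\Theta$. Then $n(t)\asymp\log(1/|t|)$. So there is a sequence $t_i\downarrow0$ such that, with $n_i=n(t_i)$,
\[
\frac{n_i}{\log(1/t_i)}\to\gamma\in(0,\infty),\qquad\zeta_{t_i}^{n_i}\to e\in\{a=0\}\setminus\{p\}.
\]
The forward orbit of $e$ converges to $p$ without reaching it. By exactness, $e$ has a preimage close to $q$, and hence a backward orbit converging to $q$. Let $O'$ be the union of these two orbits with $\{p,q\}$.

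\emph{Step 2: a degenerate weight.} The set
\[
Z=\big(f^{-1}O\setminus O\big)\cup\big(f^{-1}q\setminus\{q\}\big)
\]
is compact, and $Z\cap O=\{\xi_1\}$. It contains neither $p$ nor $q$, and each of its points is eventually mapped to $p$ or $q$. So $Z\cap O'=\emptyset$.

Take a small neighbourhood of $q$, disjoint from $O\cup Z$, on which $f$ is injective and expanding for an adapted norm. Let $0\le\beta\le1$ be a smooth function supported there and equal to $1$ near $q$. For the weight $\beta$, only the contracting inverse branch at $q$ contributes. So $(f,\beta)\in\cG$, with $\lambda=1$ and $\nu=\delta_q$.

Choose a smooth $v\ge0$ that vanishes near $Z\cup\{q\}$ and equals $1$ near the compact set
\[
(O\setminus\{\xi_1\})\cup(O'\setminus\operatorname{int}\{\beta=1\}).
\]
For small $\vep>0$ let $w=\beta+\vep v$, and let $h$ be the eigenfunction of $(f,w)\in\cG$. Since $\cL_{f,w}g(q)=g(q)$ for all $g$, we still have $\lambda=1$, $\nu=\delta_q$ and $h(q)=1$. Also $h(fy)\ge w(y)h(y)$, and $w>0$ on $O'$. So $h>0$ on the whole orbit of $e$.

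Every $x$ in a neighbourhood $U$ of $O$ has one preimage $y$ near $O\setminus\{\xi_1\}$, and its other preimages lie near $Z$. Thus $h(x)=\vep h(y)$. Fix a large $l$. For large $i$, the points $\zeta_{t_i}^j$ with $1\le j\le n_i-l$ all lie in $U$. Therefore
\[
h(\zeta_{t_i})=\vep^{n_i-l-1}h(\zeta_{t_i}^{n_i-l}),\qquad h(\zeta_{t_i}^{n_i-l})\to h(f^le)>0,
\]
and so
\begin{equation}\label{e.order}
\frac{\log h(\zeta_{t_i})}{\log t_i}\to\gamma\log\frac1\vep .
\end{equation}

\emph{Step 3: the contradiction.} Let $U_1$ be a ball about $\xi_1$ on which $\beta=v=0$ and which contains no other preimage of $q$. Let $\Phi_t$ be a smooth flow supported in $U_1$, with $\Phi_t(\xi_1)=\zeta_t$ for small $t$. Put $f_t=f\circ\Phi_{-t}$. Since $w=0$ on $U_1$, we have $\cL_{f_t,w}=\cL_{f,w}$. Let $v'$ be smooth, supported in $U_1$ and equal to $1$ near $\xi_1$. By \eqref{e.dw},
\[
\partial_z\lambda(f_t,w+zv')\big|_{z=0}=\cL_{f_t,v'}h(q)=h(\zeta_t).
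\]
By Lemma~\ref{l.prop}, $t\mapsto h(\zeta_t)$ is $C^\infty$ near $0$ for every small $\vep$. For a $C^\infty$ function, the limit in \eqref{e.order} is the order of vanishing at $0$, which is an integer or $+\infty$. Choosing $\vep$ with $\gamma\log(1/\vep)\notin\mathbb Z$ gives a contradiction. \qed

\section{Some examples}\label{s.examples}

\subsection{One-dimensional examples}
We prove Theorem~\ref{thm:C}(i). Let $T(x)=2x$, $f_t(x)=2x+t$ and $G(x)=\cos2\pi x$, and write $\phi_t=\phi(\cdot-t)$. The function $Q=P(T,\cdot)$ is analytic on $C^{1/4}$, with derivatives bounded near $0$. Since $f_t$ is conjugate to $T$ by a rotation,
\[
P(f_t,\phi)=Q(\phi_t),\qquad\int G\,d\mu_{f_t,\phi}=DQ(\phi_t)\,G_t .
\]
For $\psi$ of mean zero, the covariance formula gives $D^2Q(0)(G,\psi)=\sum_{j\ge0}\int\psi\cdot G\circ T^j\,dx$. Fix a small $\delta>0$.

\subsubsection{The pressure}
Let $\psi_n=\delta2^{-nr}G\circ T^n$, whose $C^r$ norm is $O(\delta)$. For fixed $j$ and $t=j2^{-n-1}$ we have $(\psi_n)_t=(-1)^j\psi_n$. Also $\|\psi_n\|_{1/4}^2=o(2^{-nr})$. Since equilibrium states are $T$-invariant, Taylor's formula gives
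\[
P(f_t,\delta G+\psi_n)-P(f_t,\delta G)=(-1)^j\delta2^{-nr}\big(DQ(\delta G)\,G+o(1)\big),
\]
and $DQ(\delta G)\,G>0$. So for each $k$, the $k$th finite difference in $t$ of the left side, with step $2^{-n-1}$, is of exact order $2^{-nr}$. Suppose that $P$ were $C^s$ near $(T,0)$, with $s>r$. For small $\delta$ and $k\ge s$, this difference would be $O(2^{-ns})$, a contradiction.

\subsubsection{The equilibrium state}
Let $r$ be an integer. The lacunary series $\sum_jG\circ T^j$ is not the Fourier series of a measure, because its coefficients are not square summable \cite[Chapter V]{Zy59}. So for each $L$ there is a trigonometric polynomial $\psi$ of mean zero with $\|\psi\|_0\le1$ and $D^2Q(0)(G,\psi)\ge L$. Let $\phi$ be the $r$th primitive of $\delta\,\psi\circ T^n$ with mean zero. Then $\|\phi\|_r=O(\delta)$, and
\[
\frac{d^r}{dt^r}\Big|_{t=0}DQ(\phi_t)\,G_t=(-1)^rD^2Q(\phi)(G,\phi^{(r)})+O(1).
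\]
The error involves only the $C^{1/4}$ norms of $\phi,\dots,\phi^{(r-1)}$, so it is bounded independently of $L$ and $n$. As $n\to\infty$ we have $\|\phi\|_{1/4}\|\phi^{(r)}\|_{1/4}\to0$. Hence $D^2Q(\phi)(G,\phi^{(r)})\to\delta D^2Q(0)(G,\psi)\ge\delta L$. So the $r$th derivative is unbounded on every neighbourhood of $(T,0)$. \qed

\subsection{Higher dimensional examples}

\subsubsection{Skew products with a given critical exponent}
We prove Theorem~\ref{thm:C}(ii). Let $a(x)=c_0(\cos2\pi x-\frac12)$ with $c_0>0$, and let $\Theta(s)=P(T,sa)$. This function is strictly convex, with $\Theta(0)=\log2$, $\Theta'(0)<0$ and $\Theta(s)\ge sa(0)\to\infty$. Choose $c_0$ so that $\Theta(\sigma)=\log2$. Then $\Theta<\log2$ on $(0,\sigma)$, and $\Theta'(\sigma)>0$.

Let $b=1+\max e^a$. Choose diffeomorphisms $\gamma_{t,x}$ of $\R/(2b+4)\mathbb Z$, depending smoothly on $(t,x)$ for small $t$, such that
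\[
\gamma_{t,x}(y)=\frac{e^{a(x)}y}{\sqrt{1+y^2}}+t\qquad\text{for }|y|\le b+1 .
\]
Put $f_t(x,y)=(2x,\gamma_{t,x}^{-1}(y))$, $N=\{|y|\le b\}$ and $N'=\{|y|\le b+1\}$. Then $f_t^{-1}N'\subset N$. Let $\phi\le0$ be smooth, equal to $0$ on $N$ and to $-K$ outside $N'$, with $K$ large. Clearly $\rho_0=2$.

\emph{The exponent.} Let $(x_j,y_j)_{j\ge0}$ be a backward orbit of $f_0$. The fibre derivative $\gamma'_{0,x_j}(y_{j-1})$ is at most $e^{a(x_j)}$ when $|y_{j-1}|\le b+1$. Otherwise its excess is compensated, for exponents $s\le\sigma$, by the weight $e^{-K}$ of the point $(x_{j-1},y_{j-1})$. Since $Df_0$ is triangular,
\[
\|Df_0^n(x_n,y_n)^{-1}\|\le C\sum_{k=0}^n2^{-k}\prod_{j=k+1}^n\gamma'_{0,x_j}(y_{j-1}).
\]
Hence $\rho_s\le\max\{2^{1-s},e^{\Theta(s)}\}<2$ for $0<s<\sigma$. The orbits in $\{y=0\}$ give $\rho_\sigma\ge e^{\Theta(\sigma)}=2$. So $\kappa=\sigma$.

For orbits starting in $N$ we have $|y_n|\le be^{S_na(x_n)}$, and $\Theta(\sigma/2)<\log2$. So $2^{-n}\cL^ng\to\int g(x,0)\,dx$ uniformly on $N$. The orbits from a given point that are still outside $N$ after $j$ steps have total weight at most $2^je^{-K(j-1)}$. Decomposing according to the first entrance in $N$ gives (G2).

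\emph{The measures.} For small $t$ we have $(f_t,\phi)\in\cG$, $\lambda=2$, and $h=1$ on $N$. By (G2), $\mu_t=\nu_t$ is the limit of the distributions of $(x,Y_n(x))$, where $x$ is uniform on $S^1$ and
\[
Y_n(x)=\gamma_{t,x}\circ\gamma_{t,Tx}\circ\dots\circ\gamma_{t,T^{n-1}x}(0).
\]
If $t\le0$, then $Y_n\le0$. If $t>0$ and $n>k$, monotonicity gives $Y_n\ge\gamma_{0,x}\circ\dots\circ\gamma_{0,T^{k-1}x}(t)$. Since $\gamma_{0,x}(y)^{-2}=e^{-2a(x)}(1+y^{-2})$, this reads
\begin{equation}\label{e.Y}
Y_n^{-2}\le t^{-2}e^{-2S_ka}+\sum_{j=1}^ke^{-2S_ja}.
\end{equation}
Let $\eta$ be the equilibrium state of $(T,\sigma a)$. Since $\int a\,d\eta=\Theta'(\sigma)>0$, the set $\Omega=\{\sum_{j\ge1}e^{-2S_ja}\le C\}$ has positive $\eta$-measure for some $C$. For $x\in\Omega$, let $k$ be the first time with $S_ka(x)\ge\log(1/t)$, and let $I$ be the dyadic interval of generation $k$ containing $x$. By \eqref{e.Y} and bounded distortion, $Y_n\ge c_1>0$ on $I$ for $n>k$. The Gibbs property gives $|I|=2^{-k}\ge c_2t^\sigma\eta(I)$. The constants $c_1,c_2$ do not depend on $t$. The maximal such intervals are disjoint and cover $\Omega$.

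Choose a smooth $G\ge0$, equal to $0$ on $\{-b\le y\le0\}$ and to $1$ on $\{c_1\le y\le b\}$. Then $\int G\,d\mu_t=0$ for $t\le0$, and $\int G\,d\mu_t\ge c_2\eta(\Omega)t^\sigma$ for $t>0$.

\emph{The pressure.} Let $\delta>0$ be small. For $t\le0$ the measure $\nu_t$ is still an eigenmeasure, with eigenvalue $2$, for the potential $\phi+\delta G$. So $P(f_t,\phi+\delta G)=\log2$ by Lemma~\ref{l.stab}. For $t>0$, convexity gives $P(f_t,\phi+\delta G)\ge\log2+\delta\int G\,d\mu_t$.

It remains to check that $P=\Ptop$ here. The fibre maps are circle homeomorphisms, so an ergodic measure has the same entropy as its projection to the base. If the measure is not carried by $N$, then $\phi=-K$ almost everywhere. If it is carried by $N$ and has a negative exponent, then its integral of $a$ is positive, so its entropy is at most $\Theta(\sigma/2)$. In both cases $F<\log2$ for small $\delta$. Proposition~\ref{p.range}(4) handles the remaining measures. \qed

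\subsubsection{Derived from expanding maps}
We prove Theorem~\ref{thm:D}(ii). We have
\[
Df_a=\begin{pmatrix}A&B\\0&5\end{pmatrix},\qquad A=2-a\cos^2(\pi y)\cos2\pi x,\qquad B=\tfrac a2\sin2\pi y\,\sin2\pi x ,
\]
with $0<A<4$ and $|B|<1$. The origin is a saddle with eigenvalues $2-a$ and $5$. The cone $|v_x|\le2|v_y|$ is strictly invariant, and $|v_y|$ is expanded. On the invariant circle $\Gamma=\{y=\frac12\}$, the map is the doubling map and $Df_a=\operatorname{diag}(2,5)$.

Let $f$ be $C^1$-close to $f_a$, and let $p$ be the continuation of the saddle. The contraction principle gives a continuous map $\iota:\Gamma\to\T^2$, close to the inclusion, with $f\circ\iota=\iota\circ f_a$. Then $q=\iota(0,\frac12)$ is a repelling fixed point, and its iterated preimages within $\Gamma_f=\iota(\Gamma)$ are dense in $\Gamma_f$. Every curve tangent to the cone has an iterate that winds vertically around the torus, and that iterate meets $\Gamma_f$.

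\emph{Exactness.} Fix a small ball $D$ about $(0,\frac12)$ on which all these maps expand. The iterates under $f_a$ of the concentric ball of half the radius eventually contain a horizontal band about $\Gamma$, and then the whole torus. So there is $N$ with $f^N(D)=\T^2$ for all $f$ near $f_a$. Any nonempty open set contains a vertical segment, so one of its iterates meets $\Gamma_f$. That iterate is open, so it contains a preimage of $q$. Later iterates contain a neighbourhood of $q$, then $D$, and then $\T^2$. Thus $f$ is exact.

\emph{Density of connections.} The local unstable manifold of $p$ is tangent to the cone. So some point of $\Gamma_f$ has a backward orbit converging to $p$. Let $\zeta$ be the first point of this orbit outside $\Gamma_f$. It is not periodic, so a small ball about $\zeta$ misses $\Gamma_f$, $p$ and the rest of the orbit. Let $\beta$ be a bump function in this ball with $\beta(\zeta)=1$. Let $\xi\in\Gamma_f$ be an iterated preimage of $q$ close to $f(\zeta)$. The map $f+(\xi-f(\zeta))\beta$ has a backward orbit from $q$ to $p$, and it tends to $f$ in $C^\infty$ as $\xi\to f(\zeta)$. Since $\cG$ is open, Theorem~\ref{thm:D}(i) proves the first assertion.

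\emph{Parameters close to $1$.} For $a=1$ we have $B^2\le\sin^2\pi y\le A-1$. The matrix $Df_1^{\mathsf T}Df_1-I$ has positive trace and determinant $24(A^2-1)-B^2$. So $\|Df_1^{-1}\|<1$ except at the origin, where it equals $1$. Fix a small ball about the origin. For $f$ near $f_1$ we then have $\|Df^{-1}\|\le\vartheta$ outside the ball, for a fixed $\vartheta<1$. Inside the ball $\|Df^{-1}\|\le L$, with $L$ as close to $1$ as we wish. These are the hypotheses (H1) and (H2) of \cite{BCV16}.

Given $k\ge1$, for $a$ close to $1$ and $\phi=0$ we get
\[
\rho_k\le Z_1(k)\le9\vartheta^k+L^k<10=\rho_0 .
\]
By Proposition~\ref{p.range} and Theorem~\ref{thm:A}, $\Ptop=P$ is $C^k$ near $(f_a,0)$. By the first assertion, it is nowhere $C^\infty$ there. \qed

\end{document}
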